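# EXACT RESONANT ATOM TRAPS WITH NO RADIATION LOSS

Claude

*Autonomous unpublished manuscript*

**Abstract**

Electromagnetic waves can be trapped by a gas of nearly resonant atoms. The known three-dimensional traps of this kind neglect the harmonics produced by the atoms and need an infinite medium. This paper constructs traps that need neither assumption. They are exact solutions of the coupled Maxwell and atomic equations, without the rotating wave approximation, for isotropic atoms with any finite number of levels. Their fields oscillate at a single frequency and vanish identically outside a finite cloud of uniform gas. Each trap consists of a transparent core, which carries the wave, and a wall in which a circularly polarized field is exactly cancelled by the atomic polarization. Traps exist at all but finitely many frequencies at which the linear permittivity is negative. One family is given in closed form. We also show that any axisymmetric transverse magnetic standing wave, of any amplitude, can be reproduced inside a trap with arbitrary accuracy.

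## I. INTRODUCTION

A dense gas reflects a weak wave whose frequency lies just above an atomic transition, while a strong wave saturates the transition and propagates. Danilov [1] showed that these two effects together produce trapped modes. He worked with two-level atoms in the Rotating Wave Approximation (RWA) and found approximate toroidal modes in 3D. These have div **E** = 0 and tails that extend through an infinite gas. He suggested that traps may have zero loss and that more spherical forms may exist. Two channels of loss remain open in that picture: the harmonics dropped by the RWA, and leakage of the tails from a finite cloud.

Later work has not, to our knowledge, closed these channels in a nonlinear medium. Localized 3D modes were found in cubic media of nearly zero permittivity [2], and there are many existence theorems for the time-harmonic nonlinear Maxwell equations [3]. These works drop the harmonics or average the response over a period. Solutions that keep all harmonics are known in waveguides, where they are not localized along the guide [4]. Plum and Reichel [5] obtained fully localized periodic solutions of related wave equations, some with compact support, but these are gradient fields and carry no magnetic field. The closest earlier result is that of Silveirinha [6] and of Monticone and Alù [7]: a *linear* shell of zero permittivity confines a transverse magnetic (TM) mode perfectly. This was extended to other shapes [8] and to a nonlinear core [9]. A shell of real atoms, however, saturates. Its permittivity then varies with the local field, and it emits harmonics.

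Here we keep the core of [6, 7] and solve the nonlinear problem in the shell exactly. We use the classical fact that circular polarization generates no harmonics in an isotropic medium (see, e.g., [10]). The shell problem then reduces to finding a folded, or "origami", map [11, 12]. We know of no earlier exact finite-energy trap with an oscillating magnetic field in a nonlinear atomic medium.

The next section gives the equations and the required atomic states. Section III presents the closed-form trap. Section IV treats other shapes and arbitrary amplitudes. Section V shows that divergence-free modes cannot be held by a finite cloud, and gives estimates and limitations. Appendix A constructs the folded map.

## II. SEMICLASSICAL EQUATIONS AND EXACT ATOMIC STATES

We use units with $\hbar=c=\varepsilon_0=1$. The atoms are at rest and have density $N$. Each has finitely many levels, a Hamiltonian $H_0$, a dipole operator $\mathbf d$ and a density matrix $\rho(\mathbf x,t)$. The equations are

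$$i\,\partial_t\rho=[H_0-\mathbf E\cdot\mathbf d,\ \rho],\qquad \mathbf P=N\operatorname{tr}(\rho\,\mathbf d),\qquad \mathbf D=\mathbf E+\mathbf P,\tag{1}$$

$$\partial_t\mathbf D=\nabla\times\mathbf B,\qquad \partial_t\mathbf B=-\nabla\times\mathbf E,\qquad \operatorname{div}\mathbf D=\operatorname{div}\mathbf B=0.\tag{2}$$

Equations (2) are understood in the sense of distributions, so they include the usual interface conditions. By a *trap* we mean a time-periodic solution with square-integrable fields and $\mathbf B\not\equiv0$.

The atom is isotropic. That is, each rotation or reflection $g\in O(3)$ is represented by a unitary operator $T_g$ that commutes with $H_0$ and satisfies $T_g(\mathbf v\cdot\mathbf d)T_g^{-1}=(g\mathbf v)\cdot\mathbf d$. A rotation by $\theta$ about the third axis is represented by $e^{-i\theta J_3}$. The ground state $|0\rangle$ is nondegenerate and has zero energy, and the excited states $|j\rangle$ have energies $\omega_j$. Any finite number of complete shells of hydrogen, starting from the first, is an example. The linear permittivity is

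$$\varepsilon(\omega)=1+N\alpha(\omega),\qquad \alpha(\omega)=\sum_j\frac{2\omega_j\,|\langle j|d_1|0\rangle|^2}{\omega_j^2-\omega^2}.\tag{3}$$

We assume that

$$\varepsilon(\omega)<0,\qquad \omega_j\ne m\omega\ \text{ for all } j \text{ and all eigenvalues } m \text{ of } J_3.\tag{4}$$

The first condition holds in a band above each allowed transition from the ground state. The second excludes finitely many frequencies.

We first look for a state with $\mathbf D=0$ at finite amplitude. In the frame that rotates with a circularly polarized field of amplitude $F$, the Hamiltonian is

$$K_F=H_0-\omega J_3-Fd_1.\tag{5}$$

By (4), zero is a simple eigenvalue of $K_0$. By Rellich's theorem on Hermitian matrices [13], it continues to an eigenvalue $\nu(F)$ with a unit eigenvector $\psi_F$, both analytic for all real $F$.

The mean dipole moment in $\psi_F$ is parallel to the field. Indeed, $0=\langle[J_3,K_F]\rangle=-iF\langle d_2\rangle$, so $\langle d_2\rangle=0$. The reflection $x_3\to-x_3$ commutes with $K_F$ and reverses $d_3$. Hence $\langle d_3\rangle=0$ for small $F$, where the eigenvalue is simple, and then for all $F$ by analyticity.

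The remaining component is $p(F)=\langle d_1\rangle=-\nu'(F)$. The vector $d_1|0\rangle$ contains only $m=\pm1$. The two have equal weights in every level, because the reflection $x_2\to-x_2$ exchanges them. Second-order perturbation theory therefore gives

$$p(F)=\alpha(\omega)F+O(F^2).\tag{6}$$

Thus $F+Np(F)$ is negative for small $F>0$. It is positive for $F>N\|d_1\|$, since $|p|\le\|d_1\|$. It therefore has a first positive zero $F_*$:

$$F_*+Np(F_*)=0.\tag{7}$$

Let $\mathbf a_1,\mathbf a_2$ be any orthonormal pair, and let $g$ be the rotation that takes the first two coordinate vectors to them. Put $\mathbf a(t)=\mathbf a_1\cos\omega t+\mathbf a_2\sin\omega t$ and

$$\psi(t)=e^{-i\nu t}\,T_g\,e^{-i\omega tJ_3}\,\psi_F.\tag{8}$$

Differentiation gives $i\dot\psi=(H_0-F\,\mathbf a(t)\cdot\mathbf d)\psi$, and the dipole moment is $p(F)\,\mathbf a(t)$. The density matrix is periodic. We call (8) the *rotating state*. At $F=F_*$ it gives $\mathbf P=-\mathbf E$ at every instant, in whatever plane the field rotates.

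For a single $s$–$p$ transition, such as the 1s–2p transition considered in [1], everything is explicit. With transition frequency $\omega_0$ and matrix element $\mu$, the amplitudes $c_0$ and $\mathbf c\in\mathbb C^3$ of the two levels obey

$$i\dot c_0=-\mu\,\mathbf E\cdot\mathbf c,\qquad i\dot{\mathbf c}=\omega_0\mathbf c-\mu c_0\mathbf E,\qquad \mathbf P=2N\mu\operatorname{Re}(\bar c_0\,\mathbf c).\tag{9}$$

Substitute $\mathbf E=F\mathbf a$, $c_0=A_0e^{-i\nu t}$ and $\mathbf c=(A_1\mathbf a+iA_2\dot{\mathbf a}/\omega)e^{-i\nu t}$, and write $w=\omega_0-\nu$. Equations (9) become

$$\nu A_0=-\mu FA_1,\qquad wA_2=\omega A_1,\qquad wA_1-\omega A_2=\mu FA_0 .$$

Together with $A_0^2+A_1^2+A_2^2=1$, these yield

$$\mu^2F^2=\frac{(\omega_0-w)(\omega^2-w^2)}{w},\qquad \mathbf P=-\frac{2N\mu^2}{\omega_0(1+\omega^2/w^2)-2w}\,\mathbf E.\tag{10}$$

For $\omega>\omega_0$, the branch connected to the ground state is $0<w<\omega_0$. On it the last denominator decreases from infinity to $(\omega^2-\omega_0^2)/\omega_0$. So (7) has a root, which is unique, exactly when

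$$\omega_0<\omega<\sqrt{\omega_0^2+2N\mu^2\omega_0}.\tag{11}$$

At small detuning $\Delta=\omega-\omega_0$ this reads $0<\Delta<N\mu^2$, which is the condition $\chi>k^2$ of [1].

We also need a *transparent core*, where $\mathbf P=0$ in a monochromatic field of any polarization. Any of the following will do.

1. The core is empty.
2. The core is bleached: $\rho$ is proportional to the identity. This solves (1) in any field, and $\operatorname{tr}\mathbf d=0$ by isotropy.
3. For the atom (9), the core is in a dark state [14]. At each point the field stays in a plane with unit normal $\mathbf n$, and $c_0=0$, $\mathbf c=\mathbf n\,e^{-i\omega_0t}$ solves (9).

With the third choice the gas is uniform and every atom is in a pure state.

The core need not even be excited. If the triplet is the lower level, we replace $\omega_0$ by $-\omega_0$ in (9) and (10), and the dark state becomes a ground state. The branch $w<-\omega$ is then connected to the lower level. On it the denominator in (10) takes all values above $2\Delta$, so (7) has a root for $0<\Delta<N\mu^2$. Results 1 and 2 below hold for this atom as well.

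## III. EXACT SOLUTION FOR A SPHERICAL CORE

Let the core $V$ be a smooth bounded domain, surrounded by a wall $W$ of uniform density $N$. Outside the wall there may be vacuum or unexcited gas. Let $(\mathbf e,\mathbf b)$ be a vacuum field of frequency $\omega$, smooth on $\bar V$. Outside $V$ we take the potential

$$\phi=F_*\,(\Phi_1\cos\omega t+\Phi_2\sin\omega t).\tag{12}$$

Here $\Phi_1,\Phi_2$ are Lipschitz functions that are smooth along $\partial V$, vanish beyond the wall, and satisfy

$$\nabla\Phi_i\cdot\nabla\Phi_j=\delta_{ij}\quad\text{almost everywhere in }W.\tag{13}$$

We impose two matching conditions:

$$\mathbf b=0,\qquad \mathbf e_{\rm tan}=\nabla_{\rm tan}\phi\qquad\text{on }\partial V.\tag{14}$$

Now define

$$(\mathbf E,\mathbf B)=(\mathbf e,\mathbf b)\ \text{ in }V,\qquad (\mathbf E,\mathbf B)=(\nabla\phi,0)\ \text{ outside }V.\tag{15}$$

Each wall atom is placed in the rotating state with $F=F_*$ and $\mathbf a_j=\nabla\Phi_j(\mathbf x)$.

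This is an exact solution. Equation (1) holds by Section II and gives $\mathbf D=1_V\mathbf e$, where $1_V$ is the indicator function of the core. The field $\mathbf B=1_V\mathbf b$ is Lipschitz by (14), so its derivatives contain no surface terms. Hence $\operatorname{div}\mathbf B=0$ and $\nabla\times\mathbf B=\partial_t\mathbf D$. Since $\mathbf D$ is monochromatic, the latter implies $\operatorname{div}\mathbf D=0$. Finally, extend $\phi$ smoothly into $V$ and write

$$\mathbf E=\nabla\phi+1_V(\mathbf e-\nabla\phi).$$

The first term has no curl. The second has zero tangential part on $\partial V$, so its curl is $1_V\nabla\times\mathbf e=-\partial_t\mathbf B$. All of (2) is thus satisfied.

It remains to solve (13) and (14). Let $V$ be a ball of radius $R$, with $r$ measured from its center and $s=\omega r$. Split $\mathbf a(t)$ into its radial part $\mathbf a_\parallel$ and its tangential part $\mathbf a_\perp$. The rotating dipole wave is

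$$\mathbf e=C\left[\frac{2j_1(s)}{s}\,\mathbf a_\parallel+\Big(j_0(s)-\frac{j_1(s)}{s}\Big)\mathbf a_\perp\right],\qquad \mathbf b=-\frac{C}{\omega}\,j_1(s)\,\hat{\mathbf r}\times\dot{\mathbf a},\tag{16}$$

where $j_l$ are the spherical Bessel functions. It solves the vacuum equations because $j_1\,\hat{\mathbf r}\times\mathbf a$ is a divergence-free solution of the Helmholtz equation and $\mathbf e=-(C/\omega)\nabla\times(j_1\,\hat{\mathbf r}\times\mathbf a)$.

Choose $\omega R=s_n$, the $n$th positive zero of $j_1$, and $C=F_*/j_0(s_n)$. On the sphere we then have

$$\mathbf b=0,\qquad \mathbf e=F_*\mathbf a_\perp .$$

This is the tangential part of the *uniform* rotating field $F_*\mathbf a(t)$. The core can therefore be inserted, without disturbing the wall, into any region where $\Phi_1$ and $\Phi_2$ are affine. Appendix A gives explicit piecewise affine functions that satisfy (13) in a cube of side $28R$, vanish on its surface, and are affine on a ball of radius $R$.

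Since $\tan s_n=s_n$, we have $|j_0(s_n)|=(1+s_n^2)^{-1/2}$. Also $\int_0^Rj_1^2r^2dr=R^3j_0(s_n)^2/2$, and the electric and magnetic energies in the core are equal. We arrive at the following statement.

**Result 1.** *Let $\omega$ satisfy (4), and let $R=s_n/\omega$ for any $n\ge1$. A cube of uniform gas of side $28R$, with a transparent spherical core of radius $R$, supports the trap given by (8), (12), (15), (16) and (A2). Its fields are bounded, contain only the frequency $\omega$, and vanish identically outside the cube. The field at the center of the core and the field energy in the core are*

$$|\mathbf E(0)|=\tfrac23\sqrt{1+s_n^2}\;F_*,\qquad U=\tfrac{4\pi}{3}R^3F_*^2 .\tag{17}$$

*Both are unbounded as $n$ grows, at fixed density and frequency.*

The wall field has constant magnitude and changes direction across plane folds. The folds are finite in number away from the outer surface and accumulate at it. A wall of this type cannot avoid that. If the potentials were $C^1$ up to a smooth piece of the outer surface, both gradients would be normal there, contradicting (13).

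Three variants of the solution are worth recording.

*A wall without folds.* If the gas is unbounded and graded, one interface suffices. For $r>R$ and $0<F_0\le F_*$, take the potential obtained from the uniform field by inversion in the sphere:

$$\mathbf E=\nabla\!\left(F_0R^2\,\frac{\mathbf a\cdot\mathbf x}{r^2}\right)=F(r)\,(\mathbf a_\perp-\mathbf a_\parallel),\qquad F(r)=F_0\frac{R^2}{r^2}.\tag{18}$$

The vector $\mathbf a_\perp-\mathbf a_\parallel$ is a mirror image of $\mathbf a(t)$, so the field is again circularly polarized. It matches (16) with $C=F_0/j_0(s_n)$. The rotating states give $\mathbf D=0$ if the density is $-F(r)/p(F(r))$, which lies in $(0,N]$. This trap has finite energy and is analytic on both sides of the sphere.

*Irregular density.* Suppose the actual density $N(\mathbf x)$ in the wall is any bounded measurable function not smaller than $N$, for example a random one. Mix the rotating and bleached density matrices with weights $N/N(\mathbf x)$ and $1-N/N(\mathbf x)$. Equation (1) is linear in $\rho$ for a given field, so the same fields remain a solution.

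*The RWA model.* In the model of [1], $\mathbf D$ vanishes at the normalized amplitude $\sqrt{\chi^2/k^4-1}$ for any polarization. One potential with a unit gradient is then enough. In $R\le r\le2R$ take the median of the three numbers $x_3$, $2R-r$ and $r-2R$. It equals $x_3$ at $r=R$ and zero at $r=2R$. With $\mathbf a=\hat{\mathbf x}_3\cos\omega t$ in (16), we obtain a trap in a spherical cloud, with only $E_r$ and $E_\theta$ components and finitely many interfaces. This is a spherical form of the kind anticipated in [1], though with a transparent core.

## IV. TRAPPED MODES OF OTHER SHAPES AND ARBITRARY AMPLITUDE

For other cores we use the following published theorem [15] (see also [16]).

> Let $W\subset\mathbb R^3$ be a smooth bounded domain. Let $v:\bar W\to\mathbb R^3$ be a $C^1$ map whose Jacobian matrix has operator norm less than 1 on $\bar W$. Then there is a Lipschitz map $u$ that equals $v$ on $\partial W$ and whose Jacobian matrix is orthogonal almost everywhere.

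An axisymmetric TM standing wave has the form

$$\mathbf b=\mathbf h\sin\omega t,\qquad \mathbf e=-\omega^{-1}\,\nabla\times\mathbf h\,\cos\omega t,\qquad \nabla^2\mathbf h+\omega^2\mathbf h=0,\tag{19}$$

where $\mathbf h=h(r,\theta)\,\hat{\boldsymbol\varphi}$ is real and automatically divergence-free.

Suppose that $\mathbf h=0$ on $\partial V$ and that $\partial V$ is a smooth surface of spherical topology. The normal component of $\nabla\times\nabla\times\mathbf h=\omega^2\mathbf h$ vanishes on $\partial V$. The tangential part of $-\omega^{-1}\nabla\times\mathbf h$ therefore has no surface curl, and it is the surface gradient of a smooth function $q$.

Suppose further that $q$ extends smoothly to $\bar W$, vanishes on the outer surface, and satisfies

$$|\nabla q|<F_*\quad\text{on }\bar W.\tag{20}$$

Apply the theorem to $v=(q/F_*,0,0)$, and let $\Phi_1,\Phi_2$ be the first two components of $u$. They satisfy (13) and (14), so (15) is a trap.

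This settles the question of shape. In any body of revolution, the Dirichlet Laplacian preserves the class of fields $h(r,\theta)\hat{\boldsymbol\varphi}$ and has eigenfields in that class. A dilation of the body makes any chosen eigenvalue equal to $\omega^2$. For any wall thickness, (20) holds once the amplitude is small enough.

The restriction on amplitude can be removed by letting the wave choose its own core. Let $\mathbf h_0$ be any field of type (19), defined near a closed ball centered at the origin. It has an expansion

$$\mathbf h_0=\sum_{l\ge1}c_l\,j_l(s)\,P_l'(\xi)\,\sin\theta\;\hat{\boldsymbol\varphi},\qquad \xi=\cos\theta,\tag{21}$$

with real $c_l$ and Legendre polynomials $P_l$. The series converges in $L^2$ on a slightly larger ball. By interior elliptic estimates it converges with all derivatives on the given ball.

Truncate the series and consider the polynomial

$$f(\xi)=\sum_l(-i)^lc_lP_l'(\xi).$$

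Its real part comes from even $l$ and its imaginary part from odd $l$. An arbitrarily small change of $c_2$ ensures that $\operatorname{Re}f$ has only finitely many zeros. A change of $c_1$ shifts $\operatorname{Im}f$ by a constant, so a second arbitrarily small change removes all zeros of $f$ from $[-1,1]$. We may then write $f=|f|e^{i\vartheta}$ with $\vartheta(\xi)$ smooth.

Let $\mathbf h$ be the resulting finite sum. Since $s\,j_l(s)=\sin(s-l\pi/2)+O(1/s)$,

$$\mathbf h=\frac{\sin\theta}{s}\Big[\,|f(\xi)|\sin\big(s+\vartheta(\xi)\big)+O(1/s)\Big]\hat{\boldsymbol\varphi}.\tag{22}$$

The derivatives of the remainder in $s$ and $\xi$ obey the same bound. By the implicit function theorem, for every large integer $n$ the bracket vanishes on a smooth closed surface

$$s=S_n(\xi)=n\pi-\vartheta(\xi)+O(1/n),\tag{23}$$

with $S_n'$ bounded uniformly in $n$. (Such nested nodal surfaces are known for scalar waves [17].) Take the interior of this surface as the core.

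On the surface, $|\nabla\times\mathbf h|=O(1/n)$ and lengths are $O(n)$ times those on the unit sphere. So $q$, regarded as a function of the direction $\hat{\mathbf r}$, has an $O(1)$ gradient on the unit sphere. After subtracting a constant, $q$ itself is $O(1)$. Extend it as

$$q(\hat{\mathbf r})\,\zeta(s/n\pi),$$

where $\zeta$ is a fixed smooth function equal to 1 below $3/2$ and to 0 above 2. In the wall, which ends at $s=2n\pi$, the gradient of this extension is $O(1/n)$. Hence (20) holds for large $n$, whatever the amplitude of $\mathbf h_0$.

**Result 2.** *Let $\omega$ satisfy (4).*

*(a) Every smooth body of revolution bounded by a surface of spherical topology is, after a dilation, the transparent core of a trap. The wall may be arbitrarily thin.*

*(b) Let any axisymmetric TM standing wave of frequency $\omega$, of any amplitude, be given near a closed ball centered on its axis. There is a trap in a finite ball of gas whose core contains the given ball and whose fields approximate the wave there, with any prescribed accuracy and any prescribed number of derivatives.*

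*In both cases the wall has uniform density $N$, and the fields are bounded, monochromatic and zero outside it.*

## V. MODEL LIMITATIONS AND PRACTICAL EXAMPLES

Our fields have $\operatorname{div}\mathbf E\neq0$, and in a finite cloud this is necessary. Suppose that the density is bounded and has bounded support, and that $\omega$ is not a difference of two atomic levels. Let $\mathbf E=\operatorname{Re}(\mathbf U e^{-i\omega t})$ be square integrable with $\operatorname{div}\mathbf U=0$, and let $\rho$ have period $2\pi/\omega$. The Fourier component of (1) at frequency $\omega$ gives

$$\big|\,\omega\rho_\omega-[H_0,\rho_\omega]\,\big|\le \text{const}\,|\mathbf U|.$$

The operator on the left is invertible, so $|\mathbf P_\omega|\le\text{const}\,|\mathbf U|$. In the RWA model the same bound is immediate. Equations (2) reduce to

$$\nabla^2\mathbf U+\omega^2\mathbf U=-\omega^2\mathbf P_\omega .$$

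By Rellich's lemma, a square-integrable solution of the Helmholtz equation outside a ball vanishes there. By unique continuation, a solution of $|\nabla^2\mathbf U|\le\text{const}\,|\mathbf U|$ that vanishes on an open set vanishes everywhere (for both facts see [18]). So $\mathbf U=0$. No divergence-free mode, and in particular no toroidal mode of the type found in [1], is lossless in a finite cloud.

The discontinuities of our solutions do not make their evolution ambiguous. Let $(\mathbf E',\mathbf B',\rho')$ be another finite-energy solution in the same finite cloud, and denote differences by $\delta$. Then

$$i\,\partial_t\delta\rho=[H_0-\mathbf E\cdot\mathbf d,\delta\rho]-[\delta\mathbf E\cdot\mathbf d,\rho'].$$

Both $\mathbf E$ and $\rho'$ are bounded, so $|\partial_t\delta\rho|\le\text{const}\,(|\delta\rho|+|\delta\mathbf E|)$. This also bounds the difference of the currents. The energy identity for Maxwell's equations and Gronwall's inequality give

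$$Y(t)\le e^{\gamma|t|}\,Y(0),\qquad Y=\int\big(|\delta\mathbf E|^2+|\delta\mathbf B|^2+N|\delta\rho|^2\big)\,d^3x,\tag{24}$$

with a constant $\gamma$ that depends only on the trap. The trap is thus the only solution with its initial data. It is also the limit, on any finite time interval, of solutions whose initial data approach it, such as data with smoothed folds. Inequality (24) is not a proof of stability, which we leave open.

The Lorentz local field can be included without changing the construction. If an atom sees $\mathbf E+\mathbf P/3$, it sees $2\mathbf E/3$ in the wall and $\mathbf E$ in the core. We replace $N$ by $2N/3$ in (3) and (7), and the macroscopic wall field becomes $3F_*/2$.

For an estimate we return to (10). When $N\mu^2\ll\omega_0$, it gives $\mathbf P\approx-N\mu^2\mathbf E/\sqrt{\Delta^2+2\mu^2F^2}$. In SI units,

$$F_*\approx\frac{N\mu}{\sqrt2\,\varepsilon_0}\sqrt{1-\left(\frac{\varepsilon_0\hbar\Delta}{N\mu^2}\right)^2}.\tag{25}$$

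Take the hydrogen example of [1], with $N=3.3\cdot10^{21}\ \mathrm{cm^{-3}}$ and $\mu\approx6.3\cdot10^{-30}\ \mathrm{C\,m}$. In the middle of the band, $F_*\approx1.4$ GV/m. The smallest core has $s_1\approx4.49$, a radius of $0.72$ wavelengths, and a central field of $3.07F_*\approx4.4$ GV/m. The peak field in [1] was limited by the validity of the RWA. Here it grows in proportion to the core radius, while the wall atoms never see more than $F_*$.

These statements concern the model (1), (2). Like [1], it treats the field classically and omits ionization, collisions and atomic motion. It also treats the gas as a continuum, so the finest folds have no literal meaning below the interatomic distance. We do not show how to prepare the wall. Finally, our core is exactly transparent, whereas the core in [1] is only partly saturated. We have not found an exact trap in which the core atoms also contribute to the polarization.

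## VI. CONCLUSION

A finite cloud of resonant atoms can hold an electromagnetic wave with exactly zero radiation loss, with the full nonlinear response and all harmonics taken into account. Saturation selects an amplitude at which the polarization cancels the electric field. Circular polarization prevents the emission of harmonics. Folding allows a field of that amplitude to match the wave on one side of the wall and to vanish on the other.

Up to finitely many exceptional frequencies, the traps fill the whole band of negative linear permittivity. Within the model they can store arbitrarily large energy and reproduce any axisymmetric TM standing wave, which is the class of fields used in accelerating cavities.

## APPENDIX A. FOLDED POTENTIALS IN A CUBE

Maps of a cube with orthogonal gradient and zero boundary values were constructed in [11, 12]. We need only two components, which allows a shorter formula based on the same idea of halving the scale toward the boundary.

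For $\delta>0$, let $\tau_\delta(y)$ be the distance from $y$ to the nearest multiple of $2\delta$. This sawtooth has slope $\pm1$, and $0\le\tau_\delta\le\tau_{2\delta}\le2\delta$. Define

$$M_\delta(y,\sigma)=\max\big\{\tau_\delta(y),\ \min[\tau_{2\delta}(y),\sigma]\big\}.\tag{A1}$$

This function is continuous and piecewise affine, and its gradient is a unit vector along either $y$ or $\sigma$. It equals $\tau_\delta(y)$ for $\sigma\le0$ and $\tau_{2\delta}(y)$ for $\sigma\ge2\delta$.

Put $\ell=2R$. In coordinates $(y_1,y_2,z)$, set

$$(\Phi_1,\Phi_2)=\begin{cases}\big(\tau_\ell(y_1),\ \tau_\ell(y_2)\big), & z\ge4\ell,\\[2pt] \big(M_\delta(y_1,z-4\delta),\ M_\delta(y_2,z-6\delta)\big), & 4\delta\le z\le8\delta,\quad \delta=\ell/2,\ \ell/4,\ \dots\\[2pt] (0,0), & z\le0.\end{cases}\tag{A2}$$

In a given layer the pair equals $(\tau_\delta,\tau_\delta)$ at $z=4\delta$ and $(\tau_{2\delta},\tau_{2\delta})$ at $z=8\delta$. Adjacent layers therefore join continuously. Since $0\le\Phi_j\le z/2$ in the layers, the functions are also continuous at $z=0$.

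For $4\delta<z<6\delta$, $\nabla\Phi_2$ lies along $y_2$, while $\nabla\Phi_1$ lies along $y_1$ or $z$. For $6\delta<z<8\delta$, $\nabla\Phi_1$ lies along $y_1$, while $\nabla\Phi_2$ lies along $y_2$ or $z$. All these gradients have unit length. So the functions are Lipschitz, and (13) holds almost everywhere in $z>0$.

To pass from the half-space to a cube, let $y_1\le y_2\le y_3$ be the numbers $|x_1|,|x_2|,|x_3|$ in increasing order, and let $z=7\ell-y_3$. The map $\mathbf x\mapsto(y_1,y_2,z)$ is continuous and is an isometry on each of 48 cones, so it preserves (13). The region $z>0$ corresponds to the cube $|x_i|<7\ell$, whose side is $28R$. The potentials vanish outside this cube.

Finally, consider the cell $0\le x_1\le\ell\le x_2\le2\ell\le x_3\le3\ell$. There $z\ge4\ell$, so

$$\Phi_1=x_1,\qquad \Phi_2=2\ell-x_2 .$$

The cell is a cube of side $2R$. The core of Section III is its inscribed ball, with $\mathbf a_1=\hat{\mathbf x}_1$ and $\mathbf a_2=-\hat{\mathbf x}_2$.
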